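\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Jes}{\mathcal{J}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\zb}{{\bar z}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}

\begin{document}

\title{All superconformal surfaces in $\R^N$ in\\ terms of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Tojeiro parametrized the superconformal surfaces of $\R^4$ by pairs of conjugate minimal surfaces. We extend their theorem to every codimension. Near any non-umbilical point, and up to a Moebius transformation, a superconformal surface in $\R^N$ is obtained from a pair of conjugate minimal surfaces in $\R^4$ and $N-4$ arbitrary functions by an explicit convergent iteration. For $N=4$ the iteration stops at their formula. We prove that for $N\geq 5$ it cannot be replaced by any formula in finitely many holomorphic functions, arbitrary functions and derivatives of these. In codimension at least three, a formula in finitely many holomorphic functions is impossible even for the surfaces that have a dual, and for Wintgen ideal submanifolds of any dimension.
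\end{abstract}

\section{Introduction}

A surface $\phi\colon M^2\to\R^N$, $N\geq4$, is called \emph{superconformal} if its ellipse of curvature is everywhere a circle, possibly reduced to a point. By results of Wintgen \cite{w} and Guadalupe--Rodr\'{\i}guez \cite{gr}, these are the surfaces that attain equality in the inequality $K+|K_N|\leq\|H\|^2$ between the Gaussian, normal and mean curvatures. The class is invariant under Moebius transformations.

For $N=4$ these surfaces are completely understood. Let $g\colon M^2\to\R^4$ be a simply connected minimal surface with complex structure $J$, and let $h$ be a conjugate surface, so that $h_*=g_*\circ J$. Let $\Jes$ be either of the two orthogonal complex structures on $g^*T\R^4$ that satisfy $\Jes\circ g_*=g_*\circ J$. Dajczer and Tojeiro \cite{dt} proved that
\begin{equation}\label{eq:dt}
\psi_0=g+\Jes h
\end{equation}
is superconformal at its regular points, and that every simply connected superconformal surface in $\R^4$ without minimal or umbilical points has this form. The formula is closely related to the twistor description in \cite{bflpp}; see also \cite{mo}. It was extended to submanifolds of any dimension and codimension two in \cite{dt2}, and put in Moebius invariant form in \cite{lmwx}.

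In higher codimension, the published constructions concern special classes. Dajczer and Vlachos showed that a dual surface exists only in the S-Willmore case \cite{dv1}, and they produced examples as pedal surfaces \cite{dv2}. The Willmore examples are within reach of the loop group method of Dorfmeister and Wang \cite{dw}, and Wang and Xie \cite{wx} classified the Moebius homogeneous ones in $\Sf^5$. A complete parametric classification like that of \cite{dt} was considered unlikely in \cite{dv1}. In this paper we describe all superconformal surfaces in any codimension away from umbilical points, and we prove that no description in closed form exists.

The construction is as follows. Let $D\subset\C$ be the unit disk and let $g\colon\bar D\to\R^4$ be a conformal minimal immersion, with $h$ and $\Jes$ as above. Throughout, $\<\,,\,\>$ is extended complex bilinearly, and holomorphic maps on $\bar D$ are smooth up to the boundary. The map $G=g-ih$ is holomorphic, and $G'$ lies in the isotropic plane $E=\ker(\Jes-i)\subset\C^4$. This plane depends holomorphically on $z$, being one of the two isotropic planes through $G'$. Choose holomorphic maps $e_1,e_2,e_1^*,e_2^*\colon\bar D\to\C^4$ such that
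\begin{equation}\label{eq:frame}
E=\operatorname{span}\{e_1,e_2\},\qquad \<e_i^*,e_j^*\>=0,\qquad \<e_i,e_j^*\>=\delta_{ij}.
\end{equation}
Such frames exist, for instance, whenever $g$ is defined on a larger disk. For $X\in\C^4$ set
$$
[X]=\operatorname{Re}X-\Jes\operatorname{Im}X .
$$
This is the only real vector congruent to $X$ modulo $E$, and (\ref{eq:dt}) reads $\psi_0=[G]$.

Now take any map $w\colon\bar D\to\R^{N-4}$. To $\psi\colon\bar D\to\R^4$ we associate
$$
P=(\<\psi_\zb,e_1^*\>,\<\psi_\zb,e_2^*\>),\qquad P^\perp=(-P_2,P_1),\qquad \Delta=P^\perp\cdot P_\zb,
$$
where the dot is the standard bilinear product of $\C^2$, and also
\begin{equation}\label{eq:rm}
r=-\frac{\<w_\zb,w_\zb\>}{2|P|^2}\,\bar P,\qquad
m=-\frac{\<w_{\zb\zb},w_{\zb\zb}\>+2\,r_\zb\cdot P_\zb}{2\Delta}.
\end{equation}
Using the Cauchy transform $Tf(z)=\frac1\pi\int_D\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)$, define
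\begin{equation}\label{eq:R}
\Rc(\psi)=[\,G+b_1e_1^*+b_2e_2^*\,],\qquad (b_1,b_2)=T\big(T(m)P^\perp+r\big).
\end{equation}
We write $\|\cdot\|_k$ for a submultiplicative norm of the H\"older space $C^{k,1/2}(\bar D)$. The following is our main result.

\begin{theorem}\label{thm:main}
Assume that $\psi_0=g+\Jes h$ is regular and has no umbilical points on $\bar D$. There is $\varepsilon>0$ such that, for any smooth $w\colon\bar D\to\R^{N-4}$ with $\|w\|_2\leq\varepsilon$, the sequence $\psi_{k+1}=\Rc(\psi_k)$ converges in $C^{2,1/2}(\bar D)$ to a map $\psi$, and
$$
\phi=(\psi,w)\colon D\to\R^4\times\R^{N-4}
$$
is a smooth conformal immersion that is superconformal and has no umbilical points. Conversely, up to a Moebius transformation, every superconformal surface in $\R^N$ is obtained in this way in a neighborhood of each of its non-umbilical points.
\end{theorem}

If $w=0$, and in particular if $N=4$, then $r=m=0$ and we recover (\ref{eq:dt}). The number $\varepsilon$ is specified in Proposition \ref{prop:contr}. The smallness of $w$ can always be arranged by a homothety, which gives the following.

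\begin{corollary}
Every smooth map $w\colon\bar D\to\R^{N-4}$ is, on $D$, the orthogonal projection of a conformal superconformal immersion into $\R^N$.
\end{corollary}

The converse in Theorem \ref{thm:main} is local only because of the convergence of the iteration. For $N\geq5$ the underlying equation holds on whole disks, minimal points and nowhere dense sets of umbilical points included, and its holomorphic data are given by explicit integrals of $\phi$; see Propositions \ref{prop:inv} and \ref{prop:global}.

One would prefer a formula in closed form, like (\ref{eq:dt}), in which the arbitrary functions enter through finitely many derivatives. To make this precise, let $F\colon O\to\R^N$ be a smooth map on an open subset $O$ of $J^k(\R^2,\R^a)\times\C^b$, where $J^k$ is the space of $k$-jets. Let $\mathcal H$ be any family of holomorphic maps from open subsets of $\C=\R^2$ to $\C^b$. We call $(F,\mathcal H)$ a \emph{finite formula} if, for every $\eta\in\mathcal H$ and every smooth $\R^a$-valued function $u$, the map
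$$
\phi=F(j^ku,\eta)
$$
is superconformal wherever it is defined and regular. We do not ask that $\phi$ be conformal. Since $\mathcal H$ is unrestricted, the components of $\eta$ may be constants, or may be related by derivatives, integrals or differential equations. Thus (\ref{eq:dt}) is a finite formula with $\eta=(G,G')$, and so is every Weierstrass representation of the usual kind.

\begin{theorem}\label{thm:nogo}
The following assertions hold.
\begin{itemize}
\item[$(i)$] In a finite formula the arbitrary functions only change the parametrization. That is, for fixed $\eta$, the variation of $\phi$ caused by any variation of $u$ is tangent to $\phi$ at all regular points.
\item[$(ii)$] Let $N\geq5$. Given countably many finite formulas, there is a real analytic superconformal surface in $\R^N$ without umbilical points such that none of the formulas produces any open piece of it.
\end{itemize}
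\end{theorem}

One might still hope to extend (\ref{eq:dt}) to more rigid classes, such as the surfaces that have a dual, or to higher dimension. A submanifold $M^n$ of $\R^N$ is \emph{Wintgen ideal} if it attains equality in the DDVV inequality, proved in \cite{gt} and \cite{lu}. By \cite{gt}, this means that at each non-umbilical point the traceless second fundamental form has a kernel of dimension $n-2$, and has the form of that of a superconformal surface on the orthogonal plane. For $n\geq3$ these submanifolds are foliated by spheres over a Riemann surface \cite{mx}. Call a complex function $z$ on $M^n$ \emph{adapted} if $dz$ vanishes on that kernel and is a conformal isomorphism on the orthogonal plane. For $n=2$ this just means that $z$ is a conformal coordinate. In codimension two, the parametrizations of \cite{dt} and \cite{dt2} locally have the form
\begin{equation}\label{eq:hol}
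\phi(z,y)=F(\eta(z),y),\qquad y\in\R^{n-2},
\end{equation}
with $F$ a fixed real analytic map, $\eta$ holomorphic and $z$ adapted. Our last result shows that this is a privilege of codimension two.

\begin{theorem}\label{thm:nogo2}
Let $n\geq2$ and $N\geq n+3$. Given countably many real analytic maps $F$ from open subsets of spaces $\C^b\times\R^{n-2}$ into $\R^N$, there is a Wintgen ideal submanifold $M^n$ of $\R^N$ without umbilical points, no open piece of which has a parametrization $(\ref{eq:hol})$ with $\eta$ holomorphic and $z$ adapted. It can be taken to be minimal if $n\geq3$, and to be the stereographic projection of a minimal surface in $\Sf^5$ if $n=2$.
\end{theorem}

The surfaces in the last sentence have a dual by \cite{dv1}. It was remarked in \cite{dv3} that a Weierstrass type representation is lacking for superconformal minimal surfaces in spheres of arbitrary dimension. Theorem \ref{thm:nogo2} shows that none of finite type exists already in $\Sf^5$.

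Some of the ideas below have well-known precedents. The use of the Cauchy transform in Theorem \ref{thm:main} follows the construction of pseudoholomorphic disks by Nijenhuis and Woolf \cite{nw}. Theorem \ref{thm:nogo} is in the spirit of Hilbert's theorem \cite{hi} on underdetermined ordinary differential equations and of the ruled manifold criterion \cite{ro}. Theorem \ref{thm:nogo2} is akin to the classical fact that the Tzitz\'eica equation cannot be integrated by Darboux's method, although we do not use that fact. Our negative results concern only the formulas just defined. We do not know whether finitely many nonlocal linear operations could replace the iteration in Theorem \ref{thm:main}.

\section{The ellipse of curvature}

Let $\alpha$ be the second fundamental form of $\phi\colon M^2\to\R^N$, and set $\alpha_{ij}=\alpha(X_i,X_j)$ for an orthonormal tangent basis. The ellipse of curvature is centered at $H$ and has conjugate semidiameters $\frac12(\alpha_{11}-\alpha_{22})$ and $\alpha_{12}$. For $V=X_1+iX_2$ we have $\alpha(V,V)=\alpha_{11}-\alpha_{22}+2i\alpha_{12}$. Hence the ellipse is a circle if and only if $\<\alpha(V,V),\alpha(V,V)\>=0$, and the point is umbilical if and only if $\alpha(V,V)=0$. We use this in two kinds of coordinates.

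In a conformal coordinate, $\phi_{\zb\zb}$ is the sum of $\alpha(\d_\zb,\d_\zb)$ and a multiple of $\phi_\zb$. Therefore, a map $\phi$ is a conformal superconformal immersion without umbilical points if and only if $\phi_\zb$ and $\phi_{\zb\zb}$ are linearly independent and
\begin{equation}\label{eq:sc}
\<\phi_\zb,\phi_\zb\>=0,\qquad \<\phi_{\zb\zb},\phi_{\zb\zb}\>=0 .
\end{equation}

For the graph of $f\colon\R^2\to\R^{N-2}$, write $s=y_1+iy_2$. If $df$ is small, the induced metric has an isotropic vector $V=\d_{\bar s}+\nu\d_s$, where $\nu$ is an analytic function of $df$ that vanishes at $df=0$. Thus the graph is superconformal if and only if $\Ec(df,d^2f)=0$, where $\Ec=\<\alpha(V,V),\alpha(V,V)\>$ is a complex valued real analytic function with
\begin{equation}\label{eq:E}
\Ec(0,d^2f)=\<f_{\bar s\bar s},f_{\bar s\bar s}\>.
\end{equation}

Finally, consider an inversion centered at $\phi(x)-\xi$, where $\xi\neq0$ is normal at $x$. Up to a similarity of the normal space at $x$, it preserves the traceless part of $\alpha$ and replaces $H$ by $H+2\xi/\|\xi\|^2$. So at a given non-umbilical point of a superconformal surface, we may assume that $H$ is nonzero and lies in the plane spanned by $\alpha_{11}-\alpha_{22}$ and $\alpha_{12}$.

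\section{Superconformal surfaces from minimal surfaces}

We recall from \cite[Chapter I]{ve} that $(Tf)_\zb=f$, and that $T$ is bounded from $C^{k,1/2}(\bar D)$ to $C^{k+1,1/2}(\bar D)$ for all $k\geq0$. Given a holomorphic frame as in (\ref{eq:frame}), set
$$
Q=(\<\psi_\zb,e_1\>,\<\psi_\zb,e_2\>)=(\<\psi,e_1\>,\<\psi,e_2\>)_\zb .
$$
Since the frame is holomorphic,
\begin{equation}\label{eq:PQ}
\psi_\zb=\sum_j(P_je_j+Q_je_j^*),\qquad
\psi_{\zb\zb}=\sum_j\big((P_j)_\zb\, e_j+(Q_j)_\zb\, e_j^*\big).
\end{equation}
In particular, $\psi_\zb$ and $\psi_{\zb\zb}$ are linearly independent wherever $\Delta\neq0$.

\begin{lemma}\label{le:key}
Assume that $P$ vanishes nowhere. Then $\phi=(\psi,w)$ satisfies the first equation in $(\ref{eq:sc})$ if and only if
$$
Q=\delta P^\perp+r
$$
for some function $\delta$. In that case, at points where $\Delta\neq0$, the second equation in $(\ref{eq:sc})$ is equivalent to $\delta_\zb=m$.
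\end{lemma}

\begin{proof}
By (\ref{eq:PQ}) and (\ref{eq:rm}),
$$
\<\phi_\zb,\phi_\zb\>=2P\cdot Q+\<w_\zb,w_\zb\>=2P\cdot(Q-r),
$$
which proves the first assertion. Using $P_\zb\cdot P_\zb^\perp=0$, we then obtain
$$
\<\phi_{\zb\zb},\phi_{\zb\zb}\>=2P_\zb\cdot Q_\zb+\<w_{\zb\zb},w_{\zb\zb}\>
=2\Delta\delta_\zb+2\,r_\zb\cdot P_\zb+\<w_{\zb\zb},w_{\zb\zb}\>.\qedhere
$$
\end{proof}

For $\psi_0=[G]$ the functions $\<\psi_0,e_j\>=\<G,e_j\>$ are holomorphic, so $Q=0$. Hence $(\psi_0)_\zb$ and $(\psi_0)_{\zb\zb}$ lie in $E$, and $\psi_0$ satisfies (\ref{eq:sc}). It is regular and without umbilical points exactly when $\Delta(\psi_0)$ vanishes nowhere. Both halves of Theorem \ref{thm:main} rest on the next estimate, which is proved in Subsection \ref{sub:direct}.

\begin{proposition}\label{prop:contr}
Let $K$ be an upper bound for $\|e_j\|_2$, $\|e_j^*\|_2$, $\|\Jes\|_2$, $\|P(\psi_0)\|_1$ and $\sup|P(\psi_0)|^{-1}$, and set $\Lambda=\|1/\Delta(\psi_0)\|_0$. There are $c,c'>0$, depending only on $K$, such that if $\|w\|_2\leq\varepsilon:=c/\Lambda$, then $\Rc$ is a contraction of the ball
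$$
\mathcal B=\{\psi:\|\psi-\psi_0\|_2\leq c'/\Lambda\}
$$
into itself.
\end{proposition}

\subsection{Proof of the converse of Theorem \ref{thm:main}}

Fix $a_1,a_2\in\C^4$ with $\<a_i,a_j\>=0$ and $\<a_i,\bar a_j\>=\delta_{ij}$. Every holomorphic function $\mu$ defines a frame as in (\ref{eq:frame}) by
\begin{equation}\label{eq:mu}
e_1=a_1+\mu\bar a_2,\qquad e_2=a_2-\mu\bar a_1,\qquad e_j^*=\bar a_j .
\end{equation}
We let $\Jes$ be the orthogonal complex structure whose $i$-eigenspace is the span $E$ of $e_1$ and $e_2$. For these frames $P$, $\Delta$, $r$ and $m$ do not depend on $\mu$, while $Q=Q^0-\mu P^\perp$, where $Q^0$ corresponds to $\mu=0$.

\begin{proposition}\label{prop:inv}
Let $\phi=(\psi,w)\colon\bar D\to\R^N$ be a smooth conformal superconformal immersion such that $P$ vanishes nowhere and $\Delta\neq0$ on a dense set. Then $m$ extends smoothly to $\bar D$, and there are unique holomorphic functions $\mu,k_1,k_2$ such that
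\begin{equation}\label{eq:int}
\<\psi,e_j\>=k_j+b_j,\qquad (b_1,b_2)=T\big(T(m)P^\perp+r\big).
\end{equation}
If $\mu$ is not constant, there is a unique meromorphic map $G$ into $\C^4$ with $\<G,e_j\>=k_j$ and $G'\in E$. Its poles lie among the zeros of $\mu'$, and $\psi=\Rc(\psi)$ away from them.
\end{proposition}

\begin{proof}
By Lemma \ref{le:key}, $Q^0=\delta P^\perp+r$ for a smooth function $\delta$, and $\delta_\zb$ extends $m$. Thus
\begin{equation}\label{eq:mudelta}
\mu=\delta-T(m)
\end{equation}
is holomorphic. For this $\mu$ we have $Q=T(m)P^\perp+r$, so $k_j=\<\psi,e_j\>-b_j$ is holomorphic. Conversely, applying $\d_\zb$ to (\ref{eq:int}) forces (\ref{eq:mudelta}), and uniqueness follows.

Since $E=E^\perp$, the conditions on $G$ are equivalent to $\<G,e_j\>=k_j$ and $\<G,e_j'\>=k_j'$. These determine $G$, because $e_1,e_2,e_1',e_2'$ form a basis where $\mu'\neq0$. Finally, (\ref{eq:int}) says that $\psi$ is congruent to $G+b_1e_1^*+b_2e_2^*$ modulo $E$.
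\end{proof}

Now let $\phi$ be any superconformal surface, and let $z$ be a conformal coordinate centered at a non-umbilical point. Normalize $H(0)$ as at the end of Section 2, and assume that $\phi(0)=0$. After rescaling $z$, we may write
$$
\phi_\zb(0)=a_1,\qquad \alpha(\d_\zb,\d_\zb)(0)=\kappa a_2,\qquad \kappa\neq0,
$$
with $\<a_i,a_j\>=0$ and $\<a_i,\bar a_j\>=\delta_{ij}$. Take as $\R^4$ the span of the real and imaginary parts of $a_1$ and $a_2$, and write $\phi=(\psi,w)$. The $2$-jet of $w$ at $0$ vanishes, and $P(0)=(1,0)$, $\Delta(0)=\kappa$. Hence $r=O(|z|^4)$ and $m=O(|z|^2)$. The function $\delta$ given by $Q^0=\delta P^\perp+r$ satisfies $\delta(0)=\delta_\zb(0)=0$, and
$$
\beta:=\delta_z(0)=\<\phi_{z\zb}(0),a_2\>=\<H(0),a_2\>\neq0 .
$$

Replace $\phi$ by $z\mapsto\phi(tz)/t$, which is defined on $\bar D$ for small $t>0$. This replaces $P,\delta,r,\Delta,m$ by $P(tz)$, $\delta(tz)$, $r(tz)$, $t\Delta(tz)$, $t\,m(tz)$. Therefore, in each norm $\|\cdot\|_k$,
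\begin{gather*}
P=(1,0)+O(t),\qquad \Delta=t\kappa+O(t^2),\qquad \delta=t\beta z+O(t^2),\\
w=O(t^2),\qquad r=O(t^4),\qquad m=O(t^3).
\end{gather*}
Proposition \ref{prop:inv} applies, and $\mu=t\beta z+O(t^2)$ by (\ref{eq:mudelta}). So $\mu'$ has no zeros, $G$ is holomorphic on $\bar D$, and $\psi=\Rc(\psi)$. As $b_j=O(t^3)$, the map $\psi_0=[G]$ satisfies
$$
\psi_0=\psi+O(t^3),\qquad \Delta(\psi_0)=t\kappa+O(t^2).
$$
In particular, $\psi_0$ is regular and has no umbilical points.

We claim that $G'$ has no zeros. The vector $X=\psi_0-G$ lies in $E$, while $(\psi_0)_z$ and $(\psi_0)_{zz}$ span $\bar E$. Differentiating $\<X,X\>=0$ twice with respect to $z$, and using $G'\in E$, gives
$$
\<X,(\psi_0)_z\>=0,\qquad \<X,(\psi_0)_{zz}\>=\<G',(\psi_0)_z\>.
$$
At a zero of $G'$ the vector $X\in E$ would be orthogonal to $\bar E$, hence zero. The derivative of $\<X,e_j\>=0$ would then show that $(\psi_0)_z\in\bar E$ is orthogonal to $E$, hence zero. This contradiction proves the claim.

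Thus $g=\operatorname{Re}G$ is a conformal minimal immersion with conjugate $h=-\operatorname{Im}G$, and $G'\in E$ means that $\Jes\circ g_*=g_*\circ J$. As $t\to0$, the bound $K$ of Proposition \ref{prop:contr} can be kept fixed, and $\Lambda=O(1/t)$. Consequently
$$
\Lambda\|w\|_2=O(t),\qquad \Lambda\|\psi-\psi_0\|_2=O(t^2).
$$
For small $t$ we conclude that $\|w\|_2\leq\varepsilon$ and that $\psi$ is the unique fixed point of $\Rc$ in $\mathcal B$. Hence $\psi$ is the limit of the iteration. \qed

\subsection{Proof of the direct statement of Theorem \ref{thm:main}}\label{sub:direct}

Below, $C$ denotes constants that depend only on $K$, and $\rho=\|w\|_2$.

\begin{proof}[Proof of Proposition \ref{prop:contr}]
We have $1\leq\|\Delta(\psi_0)\|_0\Lambda\leq C\Lambda$, so the radius of $\mathcal B$ is at most $Cc'$. The map $\psi\mapsto P$ is linear and $\|P\|_1\leq C\|\psi\|_2$. Hence we can choose $c'$ so that, on $\mathcal B$,
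$$
\|P\|_1\leq2K,\qquad |P|\geq\frac1{2K},\qquad \|\Delta(\psi)-\Delta(\psi_0)\|_0\leq\frac1{2\Lambda}.
$$
Then $\|1/\Delta\|_0\leq2\Lambda$ on $\mathcal B$, and $\psi\mapsto1/\Delta$ has Lipschitz constant at most $C\Lambda^2$ into $C^{0,1/2}$. By (\ref{eq:rm}), both the size and the Lipschitz constant of $\psi\mapsto r\in C^{1,1/2}$ are at most $C\rho^2$. It follows that $\psi\mapsto m\in C^{0,1/2}$ has size at most $C\rho^2\Lambda$ and Lipschitz constant at most $C\rho^2\Lambda^2$. Since $T$ gains one derivative, for $\psi,\tilde\psi\in\mathcal B$ we get
$$
\|\Rc(\psi)-\psi_0\|_2\leq C\rho^2\Lambda,\qquad
\|\Rc(\psi)-\Rc(\tilde\psi)\|_2\leq C\rho^2\Lambda^2\|\psi-\tilde\psi\|_2 .
$$
It suffices to take $c$ with $Cc^2\leq\min\{c',1/2\}$.
\end{proof}

The sequence $\psi_k$ therefore converges to a fixed point $\psi\in\mathcal B$, for which $\Delta$ vanishes nowhere. From $\<\psi,e_j\>=\<G,e_j\>+b_j$ we obtain
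$$
Q=T(m)P^\perp+r .
$$
By Lemma \ref{le:key} with $\delta=T(m)$, the map $\phi=(\psi,w)$ satisfies (\ref{eq:sc}). Since $\Delta\neq0$, it is a conformal superconformal immersion without umbilical points.

It remains to show that $\psi$ is smooth in $D$. By (\ref{eq:sc}), it solves the system of four real second order equations
$$
\<\psi_\zb,\psi_{\zb\zb}\>=-\<w_\zb,w_{\zb\zb}\>,\qquad
\<\psi_{\zb\zb},\psi_{\zb\zb}\>=-\<w_{\zb\zb},w_{\zb\zb}\>.
$$
The principal symbol of its linearization is a nonzero complex multiple of
$$
\chi\in\R^4\mapsto\big(\<\psi_\zb,\chi\>,\,2\<\psi_{\zb\zb},\chi\>\big)\in\C^2 .
$$
Let $\chi$ be in the kernel, and set $\chi_j=\<\chi,e_j\>$. Since $\chi=[\chi_1e_1^*+\chi_2e_2^*]$, we have $|\chi|\leq C(|\chi_1|+|\chi_2|)$. On the other hand, solving for $\chi_1,\chi_2$ by means of (\ref{eq:PQ}) gives
$$
|\chi_1|+|\chi_2|\leq C\Lambda\|Q\|_1|\chi|\leq C\rho^2\Lambda^2|\chi|\leq Cc^2|\chi| .
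$$
So $\chi=0$, provided that $c$ was chosen small enough in terms of $K$. Thus the system is elliptic along $\psi$, and its $C^{2,1/2}$ solution $\psi$ is smooth by interior regularity \cite[\S6.8]{mor}. \qed

\subsection{The equation on a whole disk}

The hypotheses of Proposition \ref{prop:inv} are no real restriction in codimension at least three.

\begin{proposition}\label{prop:global}
Let $N\geq5$, and let $\phi\colon\bar D\to\R^N$ be a smooth conformal superconformal immersion whose umbilical points are nowhere dense. Then $A\phi$ satisfies the hypotheses of Proposition \ref{prop:inv} for almost every $A\in SO(N)$.
\end{proposition}

\begin{proof}
The group $SO(N)$ acts transitively on the quadric of isotropic lines in $\C^N$. The lines orthogonal to $\bar a_1$ and $\bar a_2$ form a subvariety of complex codimension two, since $\<\,,\,\>$ does not vanish identically on $\{\bar a_1,\bar a_2\}^\perp$ for $N\geq5$. As $\bar D$ has real dimension two, for almost every $A$ the line of $A\phi_\zb$ never meets this subvariety. This says that $P$ vanishes nowhere.

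At a non-umbilical point, $\phi_\zb$ and $\phi_{\zb\zb}$ span an isotropic plane. Some $A$ takes this plane to the span of $a_1$ and $a_2$. Hence the value of $\Delta$ at that point is a nonzero analytic function of $A$. Now apply this to a countable dense set of non-umbilical points.
\end{proof}

\section{Proof of Theorem \ref{thm:nogo}}

\subsection{Arbitrary functions}

We first prove $(i)$. Fix $\eta$ and write $\phi_u=F(j^ku,\eta)$. At the regular points of $\phi_u$, the normal component of $\frac{d}{dt}\big|_{t=0}\phi_{u+tv}$ is a linear differential operator in $v$ of order at most $k$. Suppose that these operators are not all zero, and let $d\geq0$ be the largest order that occurs, over all $u$ and all regular points. Choose $u$ and a point at which the symbol of order $d$ is nonzero.

Near that point, write $\phi_u$ as a graph over its tangent plane, and use the coordinates $y=(y_1,y_2)$ of that plane on the domain, with the point at $y=0$. For small $t$ and $t'$, write
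$$
\phi_{u+tv+t'v'}=(Y,X)\in\R^2\times\R^{N-2},\qquad X=f\circ Y,
$$
where $Y$, $X$ and the graph function $f$ depend on $t$ and $t'$. At $t=t'=0$ the map $Y$ is the identity. There we set
$$
Lv=\d_tf,\qquad B(v,v')=\d_{t'}\d_tf .
$$
Then $L$ is a linear differential operator and $B$ is a symmetric bidifferential operator.

The vector $(\d_tf)\circ Y=\d_tX-df(\d_tY)$ is the image of the normal component of $\d_t\phi$ under an isomorphism determined by the tangent plane. Hence at $t=0$ it has order at most $d$ in $v$ for every small $t'$, and the symbol of order $d$ of $L$ is nonzero at $y=0$. Differentiating with respect to $t'$, we find that
$$
B(v,v')+\sum_{i=1}^2(\d_{t'}Y_i)\,\frac{\d(Lv)}{\d y_i}
$$
has order at most $d$ in $v$. So $B$ has order at most $d+1$ in $v$. \emph{By symmetry, it also has order at most $d+1$ in $v'$.}

All these graphs are superconformal. Applying $\d_{t'}\d_t$ to $\Ec(df,d^2f)=0$ gives
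\begin{equation}\label{eq:second}
\Ec'\big(B(v,v')\big)+\Ec''(Lv,Lv')=0,
\end{equation}
where the first and second differentials $\Ec'$ and $\Ec''$ act on derivatives of orders one and two of their arguments. Being bilinear, this identity extends to complex valued $v$ and $v'$. Choose a real linear function $\ell(y)\neq0$ and $v_0\in\R^a$ such that the symbol of $L$ at $y=0$, evaluated on $d\ell$ and $v_0$, is a real vector $\sigma\neq0$. Take
$$
v=e^{i\tau\ell}v_0,\qquad v'=e^{-i\tau\ell}v_0,\qquad \tau\to+\infty .
$$
The exponentials cancel in $B(v,v')$, which is therefore a polynomial in $\tau$ of degree at most $2d+2$ with smooth coefficients. Thus the first term of (\ref{eq:second}) is $O(\tau^{2d+2})$. Since $df=0$ at $y=0$, it follows from (\ref{eq:E}) that the second term equals there
$$
2\<(Lv)_{\bar s\bar s},(Lv')_{\bar s\bar s}\>+O(\tau^{2d+3})
=2\,\tau^{2d+4}(\ell_{\bar s})^4|\sigma|^2+O(\tau^{2d+3}).
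$$
As $\ell_{\bar s}\neq0$, this contradicts (\ref{eq:second}), and $(i)$ is proved. \qed

\subsection{The jets produced by a formula}

We now prove $(ii)$. Let $x_0$ be a regular point of $\phi_u$, and let $\tilde u$ be the Taylor polynomial of $u$ of degree $k+1$ at $x_0$. The maps associated with $(1-t)u+t\tilde u$, $0\leq t\leq1$, have the same $1$-jet at $x_0$. So they are graphs over a common neighborhood in their common tangent plane, and by $(i)$ the graph function does not depend on $t$. Hence $\phi_u$ and $\phi_{\tilde u}$ define the same germ of surface at $x_0$.

Write $\R^N=\R^2\times\C\times\R^{N-4}$, and suppose that this germ is a graph
\begin{equation}\label{eq:graph}
y\mapsto(y,\gamma(y),w(y)).
\end{equation}
By the preceding paragraph, the $l$-jet of $w$ at the corresponding point, base point included, is a smooth function of
$$
x_0,\qquad j^{k+1}u(x_0),\qquad \eta(x_0),\ \eta'(x_0),\ \dots,\ \eta^{(l)}(x_0).
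$$
The number of these real variables grows linearly in $l$. The space $\mathcal P_l$ of polynomial maps $\R^2\to\R^{N-4}$ of degree at most $l$ has dimension $(N-4)(l+1)(l+2)/2$, which is larger for some $l$. Fix such an $l$. The $l$-jets produced by the formula then lie in countably many compact sets $S$, each the image under a smooth map of a compact subset of a Euclidean space of dimension less than $\dim\mathcal P_l$.

Let $\mathcal W$ be the Banach space of $\R^{N-4}$-valued power series in $y$ with absolutely summable coefficients. For each $S$, the set
$$
\{w\in\mathcal W: j^lw(y)\notin S\ \text{ for all }|y|\leq1/2\}
$$
is open. It is also dense. Indeed, given $w$, a polynomial $p\in\mathcal P_l$ is a smooth function of the jet $j^l(w+p)(y)$. So the polynomials for which this jet lies in $S$ for some $|y|\leq1/2$ form a null set. By Baire's theorem, there are $w\in\mathcal W$ of arbitrarily small norm whose jets over $|y|\leq1/2$ avoid all the sets $S$ of all the given formulas.

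It remains to complete such a $w$ to a superconformal graph (\ref{eq:graph}). For $f=(\gamma,w)$, equation (\ref{eq:E}) reads
$$
\Ec(0,d^2f)=\gamma_{\bar s\bar s}\,\overline{\gamma_{ss}}+\<w_{\bar s\bar s},w_{\bar s\bar s}\>.
$$
At the $2$-jet of $(s^2,0)$ at the origin, $\Ec$ vanishes, and its differential with respect to $\gamma_{y_2y_2}$ is multiplication by $-1/2$. Near that jet, the equation $\Ec=0$ can thus be solved analytically for $\gamma_{y_2y_2}$. If $w$ is small, the Cauchy--Kovalevskaya theorem gives an analytic solution near the origin with
$$
\gamma(y_1,0)=y_1^2,\qquad \gamma_{y_2}(y_1,0)=2iy_1 .
$$
Near the origin its graph is superconformal and has no umbilical points. By the choice of $w$, none of the formulas produces an open piece of it. \qed

\section{Proof of Theorem \ref{thm:nogo2}}

The submanifolds in Theorem \ref{thm:nogo2} do not depend on arbitrary functions of two variables, so counting jets is no longer enough. We count instead the values of a complexified invariant on a finite grid.

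\subsection{The Tzitz\'eica equation}

\begin{lemma}\label{le:tz}
Let $\mathcal F$ be a countable family of real analytic real functions on open subsets of complex Euclidean spaces. There is a real analytic solution of
\begin{equation}\label{eq:tz}
\omega_{z\zb}=e^{-2\omega}-e^{\omega}
\end{equation}
on $|z|<1/2$ that does not agree on any open set with a function $F\circ\eta$, where $F\in\mathcal F$ and $\eta$ is holomorphic.
\end{lemma}

\begin{proof}
We work with bounded holomorphic functions of $(z,\zeta)$ on the bidisk $|z|,|\zeta|<1/2$. Call such a function $v$ \emph{real} if $v(z,\zeta)=\overline{v(\bar\zeta,\zb)}$. Let $\mathcal V$ be the real Banach space of real solutions of $v_{z\zeta}=-3v$. The operator $I=\int_0^z\int_0^\zeta$ has norm at most $1/4$, so $\mathrm{id}+3I$ is invertible. By the implicit function theorem, the equation
$$
\omega=v+I\big(e^{-2\omega}-e^\omega+3v\big)
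$$
has a unique small solution $\omega=\omega_v$, analytic in $v$, for $v$ in a ball $\mathcal U\subset\mathcal V$ about $0$. The differential of $v\mapsto\omega_v$ at $0$ is the inclusion. By uniqueness $\omega_v$ is real, and $\omega_v(z,\zb)$ solves (\ref{eq:tz}).

Given distinct points $z_1,\dots,z_q$ in the disk, consider the analytic map
$$
\Theta\colon v\in\mathcal U\mapsto\big(\omega_v(z_i,\zb_j)\big)_{i,j}
$$
into the space of Hermitian $q\times q$ matrices, which has real dimension $q^2$. We claim that its differential at $0$ is onto. The complex span of $\mathcal V$ contains $e^{\lambda z-3\zeta/\lambda}$ for all $\lambda\neq0$. So it suffices to see that the $q^2$ functions
$$
\lambda\mapsto\exp(\lambda z_i-3\zb_j/\lambda)
$$
are linearly independent. Suppose not, and take a shortest relation among them with rational functions as coefficients. Divide it by one of its terms and differentiate. The result is a shorter relation, hence trivial, so the quotient of two of the exponentials is rational. This is impossible, since the difference of their exponents has a pole at $0$ or at $\infty$. The claim follows.

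By analyticity, $\Theta$ is a submersion on a dense open subset of $\mathcal U$. Hence the preimage of a compact null set is closed and nowhere dense.

Cover the domain of each $F\in\mathcal F$, a subset of some $\C^b$, by the interiors of countably many closed balls $U$ on which $F(x)=\hat F(x,\bar x)$, with $\hat F$ holomorphic near the product of $U$ and its conjugate. Fix $q>2b$. The set
$$
S_U=\big\{\big(\hat F(x_i,\bar x_j)\big)_{i,j}:x_1,\dots,x_q\in U\big\}
$$
of Hermitian matrices is compact, and it is null because $2bq<q^2$. By Baire's theorem, there is $v\in\mathcal U$ with $\Theta(v)\notin S_U$ for all $F$, all $U$ and all choices of $q$ distinct rational points $z_i$.

Suppose that $\omega_v(z,\zb)=F(\eta(z))$ on a disk, which we shrink so that $\eta$ takes values in some $U$. By the identity theorem,
$$
\omega_v(z,\zeta)=\hat F\big(\eta(z),\overline{\eta(\bar\zeta)}\big)
$$
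for $z$ and $\bar\zeta$ in that disk. Taking $q$ rational points in it gives $\Theta(v)\in S_U$, a contradiction.
\end{proof}

\subsection{Minimal Legendrian surfaces}

Equation (\ref{eq:tz}) is the integrability condition of the system
$$
f_{zz}=\omega_zf_z+e^{-\omega}f_\zb,\qquad f_{z\zb}=-e^\omega f,\qquad
f_{\zb\zb}=\omega_\zb f_\zb-e^{-\omega}f_z
$$
for a map $f$ into $\C^3$. This is the well-known description of minimal Legendrian surfaces in $\Sf^5$; see \cite{sh}. The frame $f,e^{-\omega/2}f_z,e^{-\omega/2}f_\zb$ is unitary everywhere if it is so at one point. Then $f$ is an immersion into $\Sf^5$ with induced metric $2e^\omega|dz|^2$. Writing $z=x_1+ix_2$, its second fundamental form in $\Sf^5$ is given by
$$
\alpha(\d_1,\d_1)=-\alpha(\d_2,\d_2)=e^{-\omega}\,if_{x_2},\qquad
\alpha(\d_1,\d_2)=e^{-\omega}\,if_{x_1}.
$$
So $f$ is minimal and superconformal, has no umbilical points, and satisfies $\|\alpha\|^2=2e^{-3\omega}$.

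If $n=2$, let $M^2\subset\R^5$ be a stereographic projection of $f$. If $n\geq3$, let $M^n\subset\R^{n+3}$ be the product of the cone over $f$ with $\R^{n-3}$, which is minimal. In both cases $M^n\subset\R^{n+3}\subset\R^N$ is Wintgen ideal without umbilical points, and $z$ is adapted. Let $\alpha_0$ be the traceless part of the second fundamental form. The quotient $\|\alpha_0\|^2/\|dz\|^2$ is a conformal invariant, and it is unchanged on passing to the cone and to the product. Therefore, on $M^n$,
\begin{equation}\label{eq:inv}
\|\alpha_0\|^2/\|dz\|^2=2e^{-2\omega}.
\end{equation}

We can now finish the proof. Enlarge the given family of maps $F(x,y)$ by the maps $F(\bar x,y)$. Two adapted functions differ locally by a holomorphic or antiholomorphic change of variable. Hence, if an open piece of $M^n$ has a parametrization (\ref{eq:hol}), then a smaller piece has one in which $z$ is the coordinate above.

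The $2$-jet of (\ref{eq:hol}) is an analytic function of $(\eta,\eta',\eta'',y)$. The left-hand side of (\ref{eq:inv}) is a positive analytic function of that $2$-jet at regular non-umbilical points. Fixing $y=y_0$, we obtain on some disk that
$$
\omega=\tilde F(\eta,\eta',\eta'',y_0),
$$
where $\tilde F$ is a real analytic function determined by $F$ alone. We regard $\tilde F$ as a function on an open subset of $\C^{3b+n-2}$ by taking real parts of the last $n-2$ variables. Then $(\eta,\eta',\eta'',y_0)$ is a holomorphic map into its domain. It suffices to choose $\omega$ by applying Lemma \ref{le:tz} to the countable family of the functions $\tilde F$. \qed

\begin{thebibliography}{99}

\bibitem{bflpp} F. Burstall, D. Ferus, K. Leschke, F. Pedit and U. Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in Math. 1772, Springer, 2002.

\bibitem{dt} M. Dajczer and R. Tojeiro, All superconformal surfaces in $\R^4$ in terms of minimal surfaces, \emph{Math. Z.} 261 (2009), 869--890.

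\bibitem{dt2} M. Dajczer and R. Tojeiro, Submanifolds of codimension two attaining equality in an extrinsic inequality, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009), 461--474.

\bibitem{dv1} M. Dajczer and Th. Vlachos, The dual superconformal surface, arXiv:1401.1291.

\bibitem{dv2} M. Dajczer and Th. Vlachos, A class of superconformal surfaces, arXiv:1403.1606.

\bibitem{dv3} M. Dajczer and Th. Vlachos, Local Wintgen ideal submanifolds, arXiv:2505.00314.

\bibitem{dw} J. Dorfmeister and P. Wang, Willmore surfaces in spheres: the DPW approach via the conformal Gauss map, arXiv:1903.00883.

\bibitem{gt} J. Ge and Z. Tang, A proof of the DDVV conjecture and its equality case, \emph{Pacific J. Math.} 237 (2008), 87--95.

\bibitem{gr} I. Guadalupe and L. Rodr\'{\i}guez, Normal curvature of surfaces in space forms, \emph{Pacific J. Math.} 106 (1983), 95--103.

\bibitem{hi} D. Hilbert, \"Uber den Begriff der Klasse von Differentialgleichungen, \emph{Math. Ann.} 73 (1912), 95--108.

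\bibitem{lmwx} T. Li, X. Ma, C. Wang and Z. Xie, Wintgen ideal submanifolds of codimension two, complex curves, and M\"obius geometry, \emph{Tohoku Math. J.} 68 (2016), 621--638.

\bibitem{lu} Z. Lu, Normal scalar curvature conjecture and its applications, \emph{J. Funct. Anal.} 261 (2011), 1284--1308.

\bibitem{mx} X. Ma and Z. Xie, The Moebius geometry of Wintgen ideal submanifolds, arXiv:1404.1440.

\bibitem{mo} K. Moriya, Super-conformal surfaces associated with null complex holomorphic curves, \emph{Bull. London Math. Soc.} 41 (2009), 327--331.

\bibitem{mor} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{nw} A. Nijenhuis and W. Woolf, Some integration problems in almost-complex and complex manifolds, \emph{Ann. of Math.} 77 (1963), 424--489.

\bibitem{ro} P. Rouchon, Necessary condition and genericity of dynamic feedback linearization, \emph{J. Math. Systems Estim. Control} 5 (1995), 345--358.

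\bibitem{sh} R. Sharipov, Minimal tori in the five-dimensional sphere in $\C^3$, \emph{Theoret. and Math. Phys.} 87 (1991), 363--369.

\bibitem{ve} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\bibitem{wx} C. Wang and Z. Xie, Classification of M\"obius homogeneous superconformal surfaces in $S^5$, \emph{Pacific J. Math.} 338 (2025), no.~1.

\bibitem{w} P. Wintgen, Sur l'in\'egalit\'e de Chen--Willmore, \emph{C. R. Acad. Sci. Paris} 288 (1979), 993--995.

\end{thebibliography}

\end{document}
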